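\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\df}[1]{\emph{#1}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof that the angel wins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An angel walks on $\bbZ^{2}$ by horizontal and vertical steps.
After each step, a devil spreads a total weight of at most $\sigma$ over the
board, and points of weight at least $1$ are closed to the angel.
G\'acs proved that she can walk forever if $\sigma$ is small enough.
We give a short, self-contained proof of this, with $\sigma=1/8$.
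It rests on the fact that extra weight never helps the angel, and on a parity
argument on a board that does not change.
A variant of the proof recovers the theorem of Kloster and M\'ath\'e that the
angel of power $2$ wins.
\end{abstract}

\maketitle

\section{Introduction}

Two players, the angel and the devil, move alternately on $\bbZ^{2}$, whose
points start out white.
The devil blackens one point per move.
The angel flies to another white point at most $J$ steps away, and loses if
there is none.
When diagonal steps are permitted, $J$ is called her \df{power}.
The question whether some $J$ lets her survive forever appears
in~\cite{BCG} and~\cite{Conway}.
It was answered affirmatively in four independent papers: by
G\'acs~\cite{Gacs} for large $J$, by Bowditch~\cite{Bowditch} for power $4$,
and by Kloster~\cite{Kloster} and M\'ath\'e~\cite{Mathe} for power $2$.
Power $1$ does not suffice~\cite{BCG}.
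The purpose of this paper is to give a simpler proof.

\subsection{Weights}

We work with the weighted game of~\cite{Gacs}, in which the angel cannot fly.

\begin{definition}
A \df{measure} is a function $\mu:\bbZ^{2}\to[0,\infty)$ with finite total
weight $\wt{\mu}$.
A point $v$ is \df{black} for $\mu$ if $\mu(v)\ge 1$, and \df{white} otherwise.
So there are at most $\wt{\mu}$ black points.
A \df{deposit} is a measure of total weight at most $\sigma$, where $\sigma>0$
is a parameter.

The game starts with the angel at the origin $o$ and with $\mu=0$.
In each round she must step to a white point among her four horizontal and
vertical \df{neighbors}, and then the devil adds a deposit of his choice
to $\mu$.
\end{definition}

Here is the main theorem of~\cite{Gacs}, with an explicit constant.

\begin{theorem}\label{t.main}
If $\sigma\le 1/8$ then the angel has a strategy with which she can always
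make another step.
The strategy depends only on her current point and the current measure.
\end{theorem}

Section~\ref{s.diagonal} adapts the proof to give the following supplement.

\begin{theorem}\label{t.king}
If diagonal steps are also permitted then the same holds for $\sigma\le 1/2$.
\end{theorem}

\begin{remark}
Both theorems remain true if the devil begins: by translation invariance, the
angel may regard her starting point as the result of her first step.

To return to the flying game, put $\sigma=1/J$.
When the devil blackens a point, the angel imagines that he puts weight $1/J$
on it before each of her next $J$ steps, and she flies to the end of these
steps, which is white.
If this is where she already stands, she first imagines $J$ more rounds in which
he fills her own point.
Thus she wins with $J=8$ horizontal or vertical steps, and also with power $2$.
\end{remark}

\subsection{Informal idea}

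Suppose that the devil can win.
Call a point dead if an angel placed there would be trapped by a certain
deadline.
The deadlines will be such that only a fixed finite set of points can ever be
dead.
Adding weight never revives a dead point.
Moreover, a white neighbor of a dead point can be made dead at cost $\sigma$:
just add the devil's answer to a step from the one to the other.

We only kill points of the ``road'', which consists of the vertical axis
and the surroundings of the black points.
After spending $k\sigma$ we will have $k+1$ dead road points.
But the road contains an infinite white path missing at most $8k\sigma\le k$ of
its points.
So this path passes from a dead point to a living one, which we kill next.
This goes on forever, a contradiction.

The closest earlier proof is that of M\'ath\'e~\cite{Mathe}, and we borrow two
ideas.
One is to collect on a single board the devil's answers from different plays.
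It underlies M\'ath\'e's ``nice devil'', inspired by an observation of
Conway~\cite{Conway}; Bowditch~\cite{Bowditch} has a related reduction.
The other, used by both Kloster and M\'ath\'e, is to follow the border of a
half-plane enlarged by black points, charging the detours to those points.

What is new is to count dead points instead of the steps of a moving angel.
This removes the following parts of the earlier proofs.
\begin{enumerate}[1.]
\item M\'ath\'e passes to a second game, whose devil spares the points the
angel has visited or could have visited.
To transfer a strategy to that game he shortens the angel's journeys and
checks that the results are legal plays.
Here monotonicity (Lemma~\ref{l.monotone}) suffices, and no journey is recorded.
\item M\'ath\'e analyzes a runner following a wall that grows while she runs.
Kloster repeatedly optimizes the future part of a path, and must control how it
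meets the part already traveled.
Here the path is chosen afresh for each measure, and need not be related
to any earlier path.
\end{enumerate}
The hierarchy of scales of~\cite{Gacs} is not needed either.
No outside result is used below.

\section{Concepts}

\subsection{Lost positions}\label{ss.lost}

\begin{definition}
A \df{position} is a pair $(v,\mu)$: the angel is at $v$, which may have either
color, and it is her turn.
For $n\le 0$, no position is \df{$n$-lost}.
For $n\ge 1$, the position $(v,\mu)$ is \df{$n$-lost} if for every white
neighbor $w$ of $v$ there is a deposit $\delta$ such that $(w,\mu+\delta)$ is
$(n-1)$-lost.
In words, the devil can keep the angel from making $n$ more steps.
A position is \df{lost} if it is $n$-lost for some integer $n$.
\end{definition}

The next two lemmas are standard.

\begin{lemma}\label{l.monotone}
If $(v,\mu)$ is $n$-lost, $\nu\ge\mu$ and $m\ge n$, then $(v,\nu)$ is $m$-lost.
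\end{lemma}
\begin{proof}
Use induction on $n$.
A neighbor that is white for $\nu$ is white for $\mu$, and the same deposit
works for it.
\end{proof}

\begin{lemma}\label{l.strategy}
If $(o,0)$ is not lost then the angel can step forever, using a strategy that
depends only on the position.
\end{lemma}
\begin{proof}
If $(v,\mu)$ is not lost then $v$ has a white neighbor $w$ such that no deposit
$\delta$ makes $(w,\mu+\delta)$ lost.
Indeed, otherwise each white neighbor has a deposit leading to an $n$-lost
position.
There are finitely many neighbors, so by Lemma~\ref{l.monotone} one $n\ge 1$
serves for all of them, and $(v,\mu)$ is $(n+1)$-lost.
By always stepping to the first such $w$, in some fixed order, the angel
stays out of lost positions.
\end{proof}

\subsection{The main lemma}

\begin{definition}
The \df{axis} is the line $x=0$.
The \df{road} of a measure consists of the lattice points on the axis and of the
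eight points surrounding each black point.
\end{definition}

Adding weight can only enlarge the road.
The following lemma, which does not refer to the game, holds all the geometry
of the proof.

\begin{lemma}[Main]\label{l.main}
The road $R$ of any measure $\mu$ contains an infinite set $P$ of white points,
connected by horizontal and vertical steps, with
\[
  |R\setminus P|\le 8\wt{\mu}.
\]
\end{lemma}

\section{The path}

We start with a familiar parity argument, of the kind used to show that Hex has
no draws~\cite{Gale}.

\begin{lemma}\label{l.border}
Let $\ell$ be a vertical line of a square grid.
Shade all cells west of $\ell$, and finitely many others.
Call an edge of the grid a \df{border edge} if exactly one of its two cells is
shaded.
Then some two-way infinite walk on border edges comes from the south along
$\ell$ and leaves to the north along $\ell$.
\end{lemma}
\begin{proof}
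Every vertex meets an even number of border edges, since the shading changes an
even number of times around it.
Outside a large box, the border edges form two rays of $\ell$.
Enter the box by the southern ray, and keep walking on unused border edges.
On arriving at a vertex we have used an odd number of its border edges, so we
can always continue.
Eventually we must leave the box, and the only exit is the northern ray.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
 \fill[gray!30] (-3,-1) rectangle (0,8);
 \foreach \x/\y in {1/1,2/2,0/6,6/4}
   {\fill[gray!30] (\x-1,\y-1) rectangle (\x+1,\y+1);}
 \draw[gray!60,very thin] (-3,-1) grid (8,8);
 \draw[line width=1.6pt] (0,-1.6)--(0,0)--(2,0)--(2,1)--(3,1)--(3,3)--(1,3)
   --(1,2)--(0,2)--(0,5)--(1,5)--(1,7)--(0,7)--(0,8.6);
 \foreach \y in {-1,...,8} {\draw[fill=white] (0,\y) circle (0.15);}
 \foreach \x/\y in {1/1,2/2,0/6,6/4}
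   {\foreach \i in {-1,0,1}
     {\foreach \j in {-1,0,1}
       {\draw[fill=white] (\x+\i,\y+\j) circle (0.15);}}}
 \foreach \x/\y in {1/1,2/2,0/6,6/4} {\fill (\x,\y) circle (0.25);}
\end{tikzpicture}
\caption{Four black points, the white points of the road (circles), and the walk
giving $P$.}\label{f.road}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{l.main}]
Take the grid with vertex set $\bbZ^{2}$.
Shade the cells west of the axis and the cells that have a black corner
(Figure~\ref{f.road}).
Let $P$ be the set of vertices of the walk in Lemma~\ref{l.border}.
It is connected and meets every row.

A point of $P$ is a corner of an unshaded cell, so it is white and has $x\ge 0$.
It is also a corner of a shaded cell, so it either lies on the axis or is one of
the eight points around a black point.
Hence $P\subseteq R$.

Each row has exactly one point of the axis and at least one point of $P$.
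So in each row, $R$ has no more points outside $P$ than it has off the axis.
Altogether, $R$ has at most $8\wt{\mu}$ points off the axis.
\end{proof}

\section{Dead points}

By Lemma~\ref{l.strategy}, it remains to derive a contradiction from the
assumption that $(o,0)$ is $N$-lost for some $N$.
Fix such an $N$.

\begin{definition}
Let $d(v)$ be the least number of steps from $o$ to $v$ on the empty board.
A point $v$ is \df{dead} for $\mu$ if $(v,\mu)$ is $(N-d(v))$-lost.
\end{definition}

In particular, $o$ is dead for the zero measure.

\begin{lemma}\label{l.dead}
Let $v$ be dead for $\mu$.
\begin{enumerate}[\upshape(a)]
\item We have $d(v)<N$.
\item The point $v$ is dead for every $\nu\ge\mu$.
\item If $w$ is a white neighbor of $v$ then $w$ is dead for $\mu+\delta$, for
some deposit $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds since no position is $n$-lost with $n\le 0$, and (b) follows from
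Lemma~\ref{l.monotone}.
For (c), some deposit $\delta$ makes $(w,\mu+\delta)$ an $(N-d(v)-1)$-lost
position.
As $N-d(v)-1\le N-d(w)$, Lemma~\ref{l.monotone} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We show by induction that for every $k\ge 0$ there is a measure $\mu$ with
$\wt{\mu}\le k\sigma$ whose road has at least $k+1$ dead points.
For large $k$ this contradicts Lemma~\ref{l.dead}(a).

For $k=0$ take $\mu=0$.
Given $\mu$ for some $k$, take the set $P$ of the main lemma.
It misses at most $8k\sigma\le k$ road points, so it contains a dead point.
Being infinite, it also contains a point that is not dead.
Being connected, it therefore contains neighbors $v,w$ such that $v$ is dead and
$w$ is not.
Now $w$ is a white road point, and by Lemma~\ref{l.dead}(c) it is dead for some
$\mu+\delta$ with $\wt{\delta}\le\sigma$.
The earlier dead road points remain dead and remain on the road.
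So $\mu+\delta$ serves for $k+1$.
\end{proof}

\section{Diagonal steps}\label{s.diagonal}

This section is not needed for Theorem~\ref{t.main}.
Let each point now have eight neighbors, and let $d(v)$ count steps accordingly.
Subsection~\ref{ss.lost} and Lemma~\ref{l.dead} hold with the same proofs.
We improve the constant by using a thinner road, which only goes around the
black points that we actually run into.

\begin{proof}[Proof of Theorem~\ref{t.king}]
Suppose again that $(o,0)$ is $N$-lost.
This time, identify each point with the unit cell centered at it.
Let $H$ be the set of points with $x<0$.
For a finite set $K$, let $R(K)$ be the set of points outside $H$ that share a
side with a point of $H\cup K$.
It contains the points of the axis, and grows with $K$.

We maintain a measure $\mu$ and disjoint finite sets $D,K\subseteq R(K)$ such
that
\begin{enumerate}[(i)]
\item the points of $D$ are dead and those of $K$ are black;
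\item $\wt{\mu}\le\sigma(|D|-1)$;
\item $R(K)$ has at most $3|K|$ points off the axis.
\end{enumerate}
Initially $\mu=0$, $D=\{o\}$ and $K=\emptyset$.

Shade $H\cup K$, and let $P$ be the set of unshaded cells having a side on the
walk of Lemma~\ref{l.border}.
Then $P\subseteq R(K)\setminus K$, and $P$ meets every row.
It is connected, since the cells belonging to consecutive edges have a common
corner.
Counting by rows as before, (iii) gives $|R(K)\setminus P|\le 3|K|$.
The set $K$ accounts for $|K|$ of these points, so
\[
  |D\setminus P|\le 2|K|\le 2\wt{\mu}\le |D|-1 .
\]
Thus $P$ meets $D$.
As $P$ is infinite and connected, some $v\in D$ has a neighbor
$w\in P\setminus D$.

If $w$ is white, add it to $D$, and add to $\mu$ a deposit making it dead.
If $w$ is black, add it to $K$.
In the latter case $R(K)$ gains at most three points, since one of the four
points sharing a side with $w$ was already in $H\cup K\subseteq H\cup R(K)$.
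In both cases all our conditions are preserved, and $D\cup K$ has gained a new
point $w$ with $d(w)\le d(v)+1\le N$.
This can be repeated forever, but there are only finitely many such points.
\end{proof}

\section{Conclusions}

The angel's strategy is simply to avoid lost positions.
It has the form suggested at the end of~\cite{Gacs}, needing no memory; as
Lemma~\ref{l.strategy} shows, this comes from the nature of the game rather than
from our particular argument.
Unlike Kloster's proof, ours gives no explicit rule for recognizing a safe step.

\end{document}
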